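\documentclass[12pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\setkomafont{disposition}{\bfseries}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem*{BGT}{Bamboo Garden Trimming Problem}
\newtheorem*{Word}{$H$-Word Reconfiguration Problem}

\newcommand{\Rset}{\mathbb R}
\newcommand{\Zset}{\mathbb Z}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\ls}{\mathsf s}
\newcommand{\lt}{\mathsf t}

\begin{document}

\title{Bamboo garden trimming is PSPACE-hard to approximate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A gardener tends bamboos that grow at different rates, cuts one of them down each day, and wants to keep the garden low forever. Since this problem was introduced in 2017, its approximation ratio has been lowered step by step from $2$ to $9/7$, and in 2026 Kleinberg and Mishra gave an approximation scheme for a fractional variant. We show that the problem itself has no such scheme unless $\mathsf P=\PSPACE$: for some constant $\varepsilon>0$, approximating the optimal height within the factor $1+\varepsilon$ is $\PSPACE$-hard.

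We start from a method that Kawamura and Soejima used for point patrolling: when the required frequencies add up to exactly $1$, a schedule must consist of residue classes, and these can be steered by prime factors. Our main tool says that, if the frequencies decrease geometrically in a suitable sense, no task can lower its frequency even after all deadlines are extended by a constant factor.
\end{abstract}

\section{Introduction}

In \emph{perpetual scheduling problems}, one server attends to several tasks again and again, and no task may wait too long between two services. Several of these problems have recently been proved hard to solve exactly. We ask how well one of the most basic of them can be solved approximately.

\subsection{Approximating the optimal height}

In 2017, G\k asieniec et al.~\cite{bgt} introduced the following problem.

\begin{BGT}
We are given the daily growth rates $h_1,\dots,h_k>0$ of $k$ bamboos, as rational numbers in binary. All bamboos start at height $0$. At the end of each day we may cut one of them back to $0$. The \emph{height} of an infinite schedule is the supremum of the heights that ever occur. How small can it be?
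\end{BGT}

Call the bamboos \emph{tasks}, the cuts \emph{executions}, and the time between consecutive executions of a task a \emph{gap}. Keeping the height at most $h$ means keeping the gaps of each task $i$, and its initial wait, within the \emph{deadline} $h/h_i$. Deciding whether given deadlines can be met is the \emph{pinwheel problem}~\cite{holte}.

The first approximation ratio was $2$~\cite{bgt}. It was improved to $32000/16947$~\cite{croce}, $12/7$~\cite{ee}, any constant above $8/5$~\cite{bgtj}, $10/7$~\cite{hs}, $4/3$~\cite{kawamura} and $9/7$~\cite{mishra}. Can it be brought arbitrarily close to $1$?

Kleinberg and Mishra~\cite{km} showed that it can in a fractional version, where a deadline $a$ asks only for $\lfloor l/a\rfloor$ executions in every $l$ consecutive days. That version allows an occasional gap of $\lceil a\rceil$, whereas our problem allows only $\lfloor a\rfloor$, so the question remained open. We answer it in the negative.

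\begin{theorem}\label{thm:main}
There is a constant $\varepsilon>0$ for which it is $\PSPACE$-hard to distinguish gardens that have a schedule of height at most $1$ from gardens in which every schedule has height greater than $1+\varepsilon$.
\end{theorem}

Thus, unless $\mathsf P=\PSPACE$, no polynomial-time algorithm estimates the optimal height within the factor $1+\varepsilon$, whether or not it also describes a schedule.\footnote{A $(1+\varepsilon)$-approximation that reports no height, but only a period and a circuit naming the bamboo for each day, would still put $\PSPACE$ into $\Pi_2^{\mathrm p}$, since a bound on the height of such a schedule is a $\forall\exists$ statement.} To our knowledge, not even $\NP$-hardness was known for any constant factor above $1$. Our $\varepsilon$ is very small, and we do not try to optimize it.

\subsection{Tight instances}

In their work on point patrolling, Kawamura and Soejima~\cite[Section~5]{ks} put two observations together. First, if the reciprocals of the time bounds sum to exactly $1$, then each agent must follow a residue class. Second, prime factors in the moduli dictate which residue classes can avoid each other, and so can encode a combinatorial problem.

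We follow this plan. The obstacle is that the first observation seems to vanish once deadlines are multiplied by $1+\varepsilon$, since the reciprocals then leave room to spare. A hint that the room may be unusable comes from the same paper, where the doubling list $2,3,5,\dots,2^k+1$ is shown, scale by scale, to fail in spite of a surplus. In Section~\ref{sec:rigid} we prove the following for all doubling lists of a certain kind.

\begin{theorem}\label{thm:rigid}
For all positive integers $B$ and $L$ with $L$ odd, there is $\eta>0$ with the following property. Let each of finitely many tasks $x$ have a \emph{period} $n_x=d_x2^{m_x}$, where $d_x$ divides $L$ and $m_x\ge0$. Suppose that each value of $m_x$ occurs at most $B$ times and that $\sum_x1/n_x=1$. If, in a periodic schedule, all gaps of each task $x$ are at most $(1+\eta)n_x$, then the average gap of each $x$ is exactly $n_x$.
\end{theorem}

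What matters is that $\eta$ does not depend on the number of tasks. In Section~\ref{sec:hard} we use this to place one gadget of constant size at each of many time scales. Each gadget stores a letter of a word and compares it with the letters at the neighbouring scales. No probabilistically checkable proofs are involved.

\subsection{Related work}

The pinwheel problem is in $\PSPACE$~\cite{holte}. It was proved $\NP$-hard by Kleinberg and Mishra~\cite{km}, strongly $\NP$-hard by Kobayashi, Lin and Swernofsky~\cite{kls}, and $\PSPACE$-complete by Fotakis et al.~\cite{fotakis}. These theorems concern exact deadlines, and we do not use them. Hardness of approximation was known for polyamorous scheduling, a generalization in which a matching of a given graph is served each day~\cite{poly}.

Instances with reciprocal sum $1$ were already studied by Holte et al.~\cite{holte}, and primes are also used to keep tasks apart in \cite{mok,km}. The handling of isolated faults in Section~\ref{sec:rigid} is in the spirit of G\'acs's multi-scale analysis of noisy automata~\cite{gacs}. The problem we reduce from is due to Wrochna~\cite{wrochna}.

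\section{Tight instances with extended deadlines}\label{sec:rigid}

In this section we prove Theorem~\ref{thm:rigid}. A task that comes much too early wastes a constant fraction of a day. The disturbance may let slower tasks save $O(\eta)$ days at each scale, and the number of scales is unbounded. We must show that these savings never make up for the waste.

\subsection{Levels and faults}

Let $K=BL$, let $R\ge8K$ be a power of $2$, and let $P_j=LR^j$ for $j\ge0$. The \emph{level} of a task $x$ is the least $j\ge1$ with $2^{m_x}\le R^j$. We replace $x$ by $P_j/n_x$ tasks of this level and of period $P_j$, which take its executions in turn. Their gaps are at most $(1+\eta)P_j$, and it suffices to prove the conclusion for them.

Regard the schedule as defined on all of $\Zset$. Let $H_j$ be the set of integer times not used by tasks of level $\le j$, and let
\[
 k_j=P_j\Bigl(1-\sum_{\text{level of }x\,\le\, j}\frac1{n_x}\Bigr).
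\]
This is an integer between $0$ and $K$: we have $k_0=L$, and $k_j\le P_j\sum_{2^m>R^j}B/2^m=K$ for $j\geq1$. Level $j$ has $Rk_{j-1}-k_j\le RK$ tasks. Below, the constants in $O(\cdot)$ depend only on $K$ and $R$, and $\eta$ is sufficiently small in terms of these two numbers.

For a task $x$ of level $j$, define $\varphi_x\colon\Rset\to\Rset$, up to a constant, so that $\varphi_x(t)-\varphi_x(s)$ is the number of its executions in $(s,t]$ minus $(t-s)/P_j$. Let $\Phi_0(t)=t-\lfloor t\rfloor$ and $\Phi_j=\Phi_{j-1}+\sum_x\varphi_x$, with the sum over level $j$. Then
\begin{equation}\label{eq:Phi}
 \Phi_j(t)-\Phi_j(s)=\frac{k_j(t-s)}{P_j}-\lvert H_j\cap(s,t]\rvert ,
\end{equation}
which measures the time wasted by the levels $\le j$. Let $\psi_x(t)$ and $\Psi_j(t)$ be the averages of $\varphi_x$ and $\Phi_j$ over $[t,t+P_j]$. Thus,
\begin{equation}\label{eq:Psi}
 \Psi_{j+1}(t)=\frac1R\sum_{\rho=0}^{R-1}\Psi_j(t+\rho P_j)+\sum_{x\text{ of level }j+1}\psi_x(t).
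\end{equation}

Put $\theta=1/(12KR)$. An execution time of a task of level $j$ is a \emph{fault} of level $j$ if the following gap is less than $P_j-P_{j-1}/(4K)=(1-3\theta)P_j$.

Almost everywhere, $P_j\psi_x'(t)$ is the number of executions in $(t,t+P_j]$ minus $1$. Hence a fault of $x$ at time $f$ contributes at least $3\theta$ to the positive variation of $\psi_x$ on $[f-P_j,f]$, and the contributions of different faults add up. The derivative is negative only on intervals of length at most $\eta P_j$ whose starts are more than $P_j$ apart. So
\begin{equation}\label{eq:neg}
 \text{the negative variation of $\psi_x$ on $[s,t]$ is at most }\eta\Bigl(\frac{t-s}{P_j}+2\Bigr).
\end{equation}

\subsection{Away from faults}

The first lemma says that, where there are no faults, we can divide time at regular points that stay clear of $H_i$.

\begin{lemma}\label{lem:marks}
Let $J$ be an open interval, possibly $\Rset$, containing no fault of level $\le j$. For each $i\le j$ there is $a_i\in\Rset$ with the following property. Call $a\in a_i+P_i\Zset$ an \emph{$i$-mark} if $[a-P_i,a+P_i]\subseteq J$. Then each $i$-mark is at distance at least $P_i/(4K)$ from $H_i$, and exactly $k_i$ points of $H_i$ lie between consecutive $i$-marks. Moreover, for $i<j$, each task of level $i+1$ is executed exactly once between any two $i$-marks at distance $P_{i+1}$.
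\end{lemma}

\begin{proof}
Take $a_0=1/2$. Suppose that $a_i$ has been found and $i<j$. If a task of level $i+1$ had no execution between $i$-marks $a$ and $a+P_{i+1}$, it would have a gap of at least $P_{i+1}+P_i/(2K)>(1+\eta)P_{i+1}$. If it had two, there would be a fault in $J$. So it has one, and exactly $k_{i+1}$ points of $H_{i+1}$ lie between these marks.

Call the interval between consecutive $i$-marks a round. We may assume that $J$ is longer than $2P_{i+1}$, as otherwise there are no $(i+1)$-marks. By the above, the number of points of $H_{i+1}$ in a round repeats every $R$ rounds, and at most $K$ of every $R$ rounds contain any. This cyclic pattern has a run of at least $R/K-1$ empty rounds. A mark in the middle of the run has at least $R/(2K)-1\ge R/(4K)$ empty rounds on each side, and we take it as $a_{i+1}$.
\end{proof}

In particular, an interval of length $P_j$ whose $2P_j$-neighbourhood lies in $J$ contains at most $2K$ points of $H_j$.

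Let $T_j$ be the set of reals at distance less than $6P_j$ from some fault of level $\le j$. Note that the error in the next lemma depends neither on $j$ nor on $t-s$.

\begin{lemma}\label{lem:calm}
If $[s,t]$ is disjoint from $T_j$, then $\Psi_j(t)-\Psi_j(s)\ge-O(\eta)$.
\end{lemma}

\begin{proof}
Let $i\le j$ be the least index with $P_i/(4K)\ge\eta P_j$. If $i=0$, then $\eta P_j<1$, so no task of level $\le j$ has a gap exceeding its period. Then $\Phi_j(y+P_j)\ge\Phi_j(y)$ for all $y$, and $\Psi_j$ is nondecreasing.

Otherwise $P_i/P_j=O(\eta)$. Apply Lemma~\ref{lem:marks} to $J=(s-6P_j,t+6P_j)$. By the choice of $i$, a task of level $l$ with $i<l\le j$ is executed between any two $i$-marks at distance $P_l$. Also, $\Phi_i$ has the same value at all $i$-marks. Hence $\Phi_j(a)\le\Phi_j(b)$ for $i$-marks $a\le b$ congruent modulo $P_j$. So the mean of $\Phi_j$ over the $i$-marks in $[s,s+P_j)$ is at most its mean over those in $[t,t+P_j)$. On each of these intervals $\Phi_j$ has total variation at most $3K$ by \eqref{eq:Phi}. The two means therefore differ from $\Psi_j(s)$ and $\Psi_j(t)$ by at most $3KP_i/P_j$.
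\end{proof}

\subsection{The cost of faults}

We now show that the waste around a fault does not wear off at higher levels. Roughly, if the slower tasks pass an isolated fault undisturbed, then the waste must be close to an integer.

\begin{lemma}\label{lem:cost}
If $T_j\ne\Rset$, then each connected component $(s,t)$ of $T_j$ satisfies
\[
 \Psi_j(t)-\Psi_j(s)\ge\theta(1+\lambda),\qquad\text{where }\lambda=\frac{t-s}{12P_j}\ge1 .
\]
\end{lemma}

\begin{proof}
We use induction, starting from $T_0=\emptyset$. Write $P=P_j$ and $P'=P_{j+1}$. Let $(s,t)$ be a component of $T_{j+1}$, of length $12P'\lambda$. Suppose that it contains $f$ faults of level $j+1$, and $r$ components of $T_j$, of lengths $12P\lambda_1,\dots,12P\lambda_r$. Put $S=\sum_i\lambda_i+f\geq1$. Then
\begin{equation}\label{eq:len}
 \lambda\le\sum_i\Bigl(1+\frac{\lambda_i-1}R\Bigr)+f\le\sum_i\frac{1+\lambda_i}2+f\le S .
\end{equation}
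For $0\le\rho<R$, the components of $T_j$ meeting $[s+\rho P,t+\rho P]$ are exactly these $r$, and they lie inside this interval. By the induction hypothesis and Lemma~\ref{lem:calm},
\begin{equation}\label{eq:Drho}
 D_\rho:=\Psi_j(t+\rho P)-\Psi_j(s+\rho P)\ge\theta\sum_i(1+\lambda_i)-O(\eta)S .
\end{equation}
Let $Z\ge3\theta f$ be the sum, over the tasks $x$ of level $j+1$, of the positive variations of $\psi_x$ on $[s,t]$. By \eqref{eq:Psi} and \eqref{eq:neg},
\begin{equation}\label{eq:D}
 D:=\Psi_{j+1}(t)-\Psi_{j+1}(s)\ge\frac1R\sum_\rho D_\rho+Z-O(\eta)S .
\end{equation}
Together these give
\[
 D-\theta(1+\lambda)\ge\frac\theta2(S+r+3f-2)-O(\eta)S .
\]
The right side is positive if $r+3f\ge2$, and also if $r=1$, $f=0$ and $\lambda_1\ge2$.

There remains the case $r=1$, $f=0$, $\lambda\le\lambda_1<2$. Suppose that $D<\theta(1+\lambda)$. Then \eqref{eq:Drho} and \eqref{eq:D} force $Z=O(\eta)$ and $D_0=\theta(1+\lambda_1)+O(\eta)$. By \eqref{eq:neg}, each $\psi_x$ of level $j+1$ has total variation $O(\eta)$ on $[s,t]$.

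Choose an integer $m$ with $t-2P'<s+mP'\le t-P'$. Each of $(s,s+P']$ and $(s+mP',s+(m+1)P']$ contains at most $2K$ points of $H_{j+1}$, by the remark after Lemma~\ref{lem:marks}. Since $R>4K$, there are $a=s+\rho P$ with $0\le\rho<R$ and $b=a+mP'$ such that $(a,a+P]$ and $(b,b+P]$ both miss $H_{j+1}$. By \eqref{eq:Phi}, the difference $\Phi_{j+1}(y+mP')-\Phi_{j+1}(y)$ is then one and the same integer for all $y\in[a,a+P]$. For $x$ of level $j+1$, the average over these $y$ of
\[
 \varphi_x(y+mP')-\varphi_x(y)=P'\sum_{l=0}^{m-1}\psi_x'(y+lP')
\]
has absolute value at most $R$ times the total variation of $\psi_x$ on $[s,t]$. Hence $\Psi_j(b)-\Psi_j(a)$ is within $O(\eta)$ of an integer.

On the other hand, $\Psi_j(b)-\Psi_j(a)\ge\theta(1+\lambda_1)-O(\eta)$ as in \eqref{eq:Drho}. Lemma~\ref{lem:calm} for $[s,a]$ and $[b,t]$ gives $\Psi_j(b)-\Psi_j(a)\le D_0+O(\eta)$. So this difference is within $O(\eta)$ of $[2\theta,3\theta]\subseteq(0,1)$, a contradiction.
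\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Let $\Pi$ be a period of the schedule, and suppose that there is a fault. Since faults recur, there is $j$ with $T_j\ne\Rset=T_{j+1}$. Suppose that one period contains $f$ faults of level $j+1$ and components of $T_j$ of lengths $12P_j\lambda_i$. With $S=\sum_i\lambda_i+f\ge1$, we have $\Pi\le12P_{j+1}S$.

Over one period, $\Phi_j$ increases by the same amount as $\Psi_j$, hence by at least $\theta\sum_i\lambda_i-O(\eta)S$, by Lemmas \ref{lem:calm} and~\ref{lem:cost}. The functions $\varphi_x$ of level $j+1$ increase in total by at least $3\theta f-O(\eta)S$. Those of higher levels decrease in total by at most $\eta K\Pi/P_{j+1}=O(\eta)S$. The sum of these changes is positive. This means that there are more than $\Pi$ executions in $\Pi$ days, which is absurd.

So there is no fault, and the last claim of Lemma~\ref{lem:marks} with $J=\Rset$ gives the theorem.
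\end{proof}

\section{Hardness of approximation}\label{sec:hard}

The goal of this section is to prove Theorem~\ref{thm:main}.

\subsection{Changing a word letter by letter}

Wrochna~\cite{wrochna} proved that the following problem is $\PSPACE$-complete for some fixed directed graph $H$, with vertex set $\Sigma_0$, say.

\begin{Word}
We are given two words in $\Sigma_0^n$ that are walks in $H$. Can we turn the first into the second by changing one letter at a time, so that all intermediate words are walks?
\end{Word}

We modify it so that the first and the last word can be recognized from one letter. Let $\Sigma=\Sigma_0\cup\{\ls,\lt\}$ and $N=2n+1$, and index words in $\Sigma^N$ by $0,\dots,N-1$. At an index $j<n$, the new letters $\ls$ and $\lt$ \emph{stand for} the letters at that index of the first and second given word. Other letters stand for themselves. For $0\le j<N$, let $E_j$ be the set of $(a,b)\in\Sigma^2$ such that
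\begin{itemize}
\item if $b\in\{\ls,\lt\}$, then $a=b$; and
\item if $j+1<n$, then $a$ at index $j$ and $b$ at index $j+1$ stand for the tail and head of an arc of $H$.
\end{itemize}
A word $a_0\dots a_{N-1}$ is \emph{valid} if $(a_j,a_{j+1})\in E_j$ for all $j<N-1$. The only valid words ending in $\ls$ and $\lt$ are $\ls^N$ and $\lt^N$. A \emph{transformation} is a sequence of valid words from $\ls^N$ to $\lt^N$ that changes one letter at a time.

A transformation yields a solution of the given instance, by reading what the first $n$ letters stand for. Conversely, given a shortest solution, we replace the letters $\ls$ from right to left by what they stand for (by any letter of $\Sigma_0$ at indices $\ge n$), follow the solution, and write $\lt$ from left to right. This transformation makes two changes at each index, and at most $\lvert\Sigma\rvert^n$ further changes at indices below $n$.

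\subsection{The tasks}

Each task will have a \emph{period} and a \emph{slack}. Its deadline is their sum, and its growth rate is the reciprocal of the deadline. The tasks form \emph{stages} $j=0,\dots,N$. Stage $j$ has the time unit $u_j=Q^{3j}$, where $Q$ is a large power of $2$ to be fixed later. \emph{Periods, slacks and times for stage $j$ are written in this unit}, unless a unit is shown. There is also one final task with period $u_{N+1}$ and no slack.

\paragraph{Variables.}
Each stage has Boolean variables $x_a$ and $z_a$ for $a\in\Sigma$. We read $x_a$ as ``my letter may be $a$'' and $z_a$ as ``the next letter may be $a$''. Each stage has the clause $p\lor\lnot p$ for each of its variables $p$. A stage $j<N$ also has the clauses
\begin{equation}\label{eq:clauses}
 \bigvee_{a\in\Sigma}x_a,\qquad\qquad \lnot x_a\lor\lnot z_b\quad\text{for }(a,b)\notin E_j ,
\end{equation}
while stage $N$ has the two unit clauses $x_\ls$ and $x_\lt$. Number the literals of a stage $1,\dots,q$, where $q=4\lvert\Sigma\rvert$.

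\paragraph{Positions.}
Let $g=10q$ and $c=20g$, and let $W\ge50g$ be a power of $2$. Among the \emph{positions} $0,\dots,c$, the following are called \emph{sites}:
\begin{center}
\begin{tabular}{ll}
$0$ and $4g$ & the two \emph{ports},\\
$8g-i$ \quad($1\le i\le q$) & the \emph{F-lane} of literal $i$,\\
$11g$ & the \emph{bridge},\\
$14g-i$ \quad($1\le i\le q$) & the \emph{T-lane} of literal $i$.
\end{tabular}
\end{center}
The F-lanes form the \emph{F-side} and the T-lanes the \emph{T-side}. Position $c$ is the \emph{exit}.

Choose a prime $\ell_i$ for each position $i<c$, a prime $\tau_i$ for each position $i\le c$, and a prime $\mu_i$ for each site $i$. Put $\ell_c=1$. We make one such choice for the even stages and another for the odd stages, and we choose one more large prime $\omega$. All these primes are distinct and greater than $10$. Let $L$ be their product.

\paragraph{The frame.}
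The \emph{frame} of a stage consists of tasks without slack. It is meant to leave free a \emph{test track} for each position $i$, with \emph{label} $\ell_i\tau_i$, and a \emph{main track} for each site $i$, with label $\ell_i\mu_i$. We call $\tau_i$ or $\mu_i$ the \emph{private prime} of the track, and name main tracks after their sites. A track with label $d$ is to be a residue class modulo $2Qd$, except that the bridge has modulus $wd$. Here $w=Q^5$ for $j<N-1$, and $w=Q^2$ for $j\ge N-1$. The frame has
\begin{enumerate}
\item[(a)] $W-c-1$ tasks of period $W$, and $\ell_i-1$ tasks of period $W\ell_i$ for each $i<c$;
\item[(b)] $\tau_i-1$ tasks of period $2W\ell_i\tau_i$ for each $i\le c$; $\mu_i-1$ tasks of period $2W\ell_i\mu_i$ for each site $i$; and one task of period $2W\ell_i$ for each $i<c$ that is not a site;
\item[(c)] one task of each of the periods $4W,8W,16W,\dots,Q^3$;
\item[(d)] for each track, with label $d$, one task of each of the periods $4Wd,8Wd,16Wd,\dots$, up to and including the modulus of the track.
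\end{enumerate}
The reciprocals of these periods and of the moduli of the tracks sum to $1-Q^{-3}$.

\paragraph{Mobile tasks.}
The other tasks of the stage are \emph{mobile}. In the following table, $d$ is the product of the labels of the task's \emph{own tracks}.
\begin{center}\small
\begin{tabular}{llll}
task & own tracks & period & slack\\\hline
a \emph{tester} for each $i<c$ & test tracks $i$, $i+1$ & $Q\omega d$ & $1$\\
a \emph{switch} for each literal & its two lanes & $2Qd$ & $3g+q$\\
a \emph{guard} for each clause & F-lanes of its literals & $2Q\omega d$ & $q$\\
a \emph{guard} for each variable $p$ & T-lanes of $p$ and $\lnot p$ & $2Q\omega d$ & $q$\\
a \emph{link} for each $b\in\Sigma$, if $j>0$ & ports, F-lane of $\lnot x_b$ & $Q\omega dd'$ & $4g-10gQ^{-3}$\\
one \emph{keeper} & bridge & $wd$ & $c$\\
\emph{fillers} & all but the bridge & $2QL$ & $c$
\end{tabular}
\end{center}
For a link, $d'$ is the label of the F-lane of $z_b$ in the \emph{previous} stage. Testers, guards and links are called \emph{checkers}. We take $\omega$ larger than three times the number of checkers in any stage.

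The number of fillers is chosen so that the reciprocal periods of the mobile tasks have the same sum as the reciprocal moduli of the tracks. This number is an integer, since the keeper matches the bridge and all other periods and moduli involved divide $2QL$. It is nonnegative, since a switch has less than a tenth of the density of each of its lanes, and a checker at most $2/\omega$ of the density of each of its own tracks. It is at most $(2c+2)L$.

\paragraph{Constants.}
Measured in days, the reciprocal periods in stage $j$ sum to $1/u_j-1/u_{j+1}$, so the overall sum is $1$. Each period is a power of $2$ times a divisor of $L$. Each power of $2$ occurs in at most two stages, and at most $B$ times for some $B$ that depends \emph{neither on $Q$ nor on $N$}. Let $\eta$ be given by Theorem~\ref{thm:rigid}. Now fix $Q\ge1000L^2W$ so large that $(1+c/Q)(1+\varepsilon)\le1+\eta$, where
\[
 \varepsilon=\frac1{10LQ^8}.
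\]
All these constants depend only on $H$. The garden has $O(n)$ tasks, with deadlines of $O(n)$ bits, and can be written down in polynomial time.

\subsection{From a transformation to a schedule}

\begin{lemma}\label{lem:yes}
If there is a transformation, then some schedule meets all deadlines.
\end{lemma}

\begin{proof}
We construct a schedule on $\Zset$ and use its part from day $1$ on.

\emph{Tracks.} In each stage, let the $k$th \emph{test cluster} consist of the times $Qk+i$, and the $k$th \emph{main cluster} of the times $Qk+LW+i$, where $i$ ranges over the positions. A track with label $d$ takes its position in the clusters of its kind with $d\mid k$ and with $k$ of a fixed parity. This is the parity of $i$ for test track $i$, odd for the port $4g$, and even for the other sites. For the bridge we also require $w\mid Qk$. The times $LW+c+Q^3m$ are handed to the next stage as its times $m\in\Zset$, or to the final task. Thus time $m$ of the next stage is the exit of main cluster $Q^2m$. The test and main times of position $i$ lie in the two halves modulo $2W$ of the class $i+W\ell_i\Zset$. So the tasks (a)--(d) can fill all remaining times, with one residue class each.

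\emph{Clusters.} A switch, checker or keeper with period $Qe$ attends the clusters whose number $k$ lies in one class modulo $e$. These are test clusters for testers and main clusters for the others. We let $k$ be divisible by the labels of its own tracks and by the power of $2$ in $e$. For a link, we also require $d'\mid Qk+4g$. Then each of its visits to the port $4g$ falls in a cluster of the previous stage that contains the F-lane of $z_b$. The number of that cluster is $Q^2(Qk+LW+4g)$.

It remains to choose $k$ modulo $\omega$ for the checkers. We do so stage by stage, giving the checkers of a stage distinct nonzero residues. For a link we also make $Q^2(Qk+LW+4g)$ differ, modulo $\omega$, from $0$ and from the residues of the previous stage. This is possible by the size of $\omega$. Now each cluster sees at most one checker, even counting the links of the next stage at their port $4g$, and a cluster with $\omega\mid k$ sees none.

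Leaving the bridge and the keeper aside, each cluster has at least as many points of tracks as tasks so far. Indeed, an attending switch finds both its lanes there, and an attending checker finds an own track. The surplus repeats with period $2QL$, and we assign the fillers to the clusters so as to match it. The fillers and the keeper take whichever free times are left in their clusters. Their slack permits this.

\emph{Moves.} Each stage has a current truth assignment that satisfies its clauses. A switch takes its T-lane if its literal is true, and its F-lane otherwise. A guard takes an own lane whose literal currently belongs on the other side. A tester alternates between its tracks. We may flip one variable at any cluster with $L\mid k$ that contains the bridge. All switches attend it and no checker does. There the literal becoming true takes the bridge, and its negation takes its F-lane. None of these moves is delayed by more than the slack.

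At even $k$, the link for $b$ takes the F-lane of $\lnot x_b$ if $x_b$ is false, and the port $0$ otherwise. At odd $k$ it takes the port $4g$. The only move that is too long is from port $0$ to port $4g$. In that case the link is executed slightly earlier, on the F-lane of $z_b$ in the previous stage, and leaves the exit to a filler or the keeper of that stage. This advances it by between $12g$ and $13g$ units of the previous stage, so both this gap and the next meet the deadline. The lane is free provided that $z_b$ is true at that time.

\emph{Timing.} In stage $N$, the variables $x_\ls$ and $x_\lt$ are always true and the others false. The lower stages represent a valid word $a_0\dots a_{N-1}$ by making just $x_{a_j}$ and, if $j<N-1$, also $z_{a_{j+1}}$ true in stage $j$. To change $a_j$ from $a$ to $a'$, we set $z_{a'}$ in stage $j-1$, set $x_{a'}$ and clear $x_a$ in stage $j$, and clear $z_a$ in stage $j-1$ (omitting the first and last step if $j=0$). After each flip in a stage $i$ we wait $2QLu_i$ days, so that its links complete any pending move. This keeps all clauses true and serves all links below stage $N$.

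A flip in stage $i<N$, with the waiting, takes at most $2LQ^2u_{\min\{i+1,N-1\}}$ days. Since $\lvert\Sigma\rvert^nu_n\le u_{N-1}$, we can run the transformation described above, or its reverse, in at most $100LQ^2u_{N-1}\le u_N$ days. This includes setting $z_\ls$ or $z_\lt$ in stage $N-1$ on reaching $\ls^N$ or $\lt^N$, and clearing it before leaving. The main clusters of stage $N$ are $Qu_N$ days apart, and each needs at most one of these two variables. So we can always bring about the required word in time.
\end{proof}

\subsection{The shape of an arbitrary schedule}

Suppose from now on that some schedule has height at most $1+\varepsilon$. The vector of waiting times takes finitely many values, so we may assume that the schedule is periodic and defined on $\Zset$. By Theorem~\ref{thm:rigid}, the average gap of each task is its period. We use two simple facts repeatedly.

\begin{lemma}\label{lem:simple}
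Let $M$ divide $p$.
\begin{enumerate}
\item Suppose that, in a periodic schedule, a task has average gap $p$ and all gaps at most $p+e$, and avoids the barriers $[a,a+e]+M\Zset$. Then it passes exactly $p/M$ barriers in each gap.
\item Let $I$ be an interval shorter than $M$, and let $C$ be a residue class whose modulus $m$ is a multiple of $M$. The integers $i$ for which $I+ip$ meets $C$, if there are any, form one residue class modulo $m/\gcd(m,p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first claim, the task never passes more than $p/M$ barriers, and passes that many on average. For the second, at most one $t\in I$ is congruent to $C$ modulo $M$, and the condition is $t+ip\in C$.
\end{proof}

We say that stage $j$ is \emph{aligned} if there is a class $\Lambda_j$ of days modulo $u_j$ such that the executions of all tasks outside the stages $<j$ lie within $u_j/10$ of distinct points of $\Lambda_j$. Moving them to these points gives a periodic schedule, the \emph{$j$th picture}. Stage $0$ is aligned, with $\Lambda_0=\Zset$.

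The deadlines in stages $j$ and $j+1$ are at most $2LQ^8u_j$. For these tasks, the factor $1+\varepsilon$ and the moving together add less than $u_j$ to a gap. So \emph{in the $j$th picture they meet their original deadlines, rounded up to multiples of $u_j$}. The rounding affects only the links of stage $j$, whose slack becomes $4g$. In particular, each frame task of these two stages occupies exactly one residue class modulo its period.

\begin{lemma}\label{lem:shape}
Every stage $j$ is aligned. In the $j$th picture, its frame leaves free exactly its tracks, with the stated moduli, and a class $\Lambda_{j+1}$ modulo $Q^3$. There are $r\in\Zset$ and $\sigma\in\{1,-1\}$ such that, modulo $2W$, test track $i$ lies at $r+\sigma i$, main track $i$ lies at $r+W+\sigma i$, and $\Lambda_{j+1}$ lies at $r+W+\sigma c$. Call the translates of $\{r+\sigma i:0\le i\le c\}$ by multiples of $W$ \emph{clusters}. Then:
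\begin{enumerate}
\item the clusters of consecutive executions of a mobile task of stage $j$ are exactly one period apart, and some execution is on an own track;
\item each execution of a later task lies in a cluster that contains a point of $\Lambda_{j+1}$, and no cluster contains two such executions.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume that stage $j$ is aligned. We prove the other claims. The last of them shows that stage $j+1$ is aligned, since $(c+1)u_j<u_{j+1}/10$.

\emph{The frame.} Two residue classes intersect exactly when they agree modulo the greatest common divisor of their moduli. The tasks of period $W$ leave $c+1$ classes modulo $W$. Tasks of periods $W\ell_i$ for different $i$ cannot share such a class with each other or with the task of period $4W$. So each $i<c$ gets one class, in which its $\ell_i-1$ tasks leave one class modulo $W\ell_i$. Any further frame task there has a period divisible by $\ell_i$.

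The last class has two halves modulo $2W$. One holds the task of period $4W$. The tasks of period $2W\tau_c$ fit only in the other, and then no further task of (b) fits in either half. So the tasks of (b) for $i<c$ lie in the class of $i$. Those with the factor $\tau_i$ take one half, and those without it take the other. Each task of (c) now fits only in what is left of the half holding period $4W$, and halves it. This leaves a class $\Lambda_{j+1}$ modulo $Q^3$, and a class modulo $2Wd$ for each label $d$.

Consider a task of (d) whose period is not divisible by $Q^3$. Its period lacks the private primes of the other tracks. By Lemma~\ref{lem:simple}(2) and the Chinese remainder theorem, one of its executions avoids both their classes and $\Lambda_{j+1}$. So it lies in the class with its own label. Taken in increasing order of period, these tasks halve that class repeatedly.

The remaining tasks of (d) belong to the bridge, and occur only for $j<N-1$. A frame task of stage $j+1$ has none of the primes of the labels of stage $j$. So it meets $\Lambda_{j+1}$, and hence lies in it. The above argument for (a)--(c) then applies to stage $j+1$, and leaves free in $\Lambda_{j+1}$ only classes with labels of stage $j+1$ and one class modulo $Q^6$. As $w<Q^6$, each remaining task has an execution that avoids all these classes and the other tracks of stage $j$. So it too halves the class of the bridge.

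\emph{The order of the tracks.} A class of a task of period $W$ is a barrier for the testers. So by Lemma~\ref{lem:simple}, tester $i$ has three consecutive executions on its own tracks. Its period is an odd multiple of $Q$, so it can use each track only at every second execution. It therefore goes from one track to the other and back, with gaps that differ from its period by $\delta$ and $-\delta$ for some $\delta$. Its slack gives $\lvert\delta\rvert\le1$. The test tracks are distinct modulo $W$, so modulo $2W$ they form a run $r+\sigma i$. The main tracks and $\Lambda_{j+1}$ lie in the opposite halves, as claimed.

\emph{Mobile tasks.} The space between clusters is longer than any slack in the stage, so the first part of claim~1 follows from Lemma~\ref{lem:simple}(1). By Lemma~\ref{lem:simple}(2), some cluster of a given mobile task meets neither $\Lambda_{j+1}$ nor a track other than its own. The exception is the keeper for $j<N-1$, for which we avoid the free part of $\Lambda_{j+1}$ as above. This proves claim~1. The period of the keeper is the modulus of the bridge, so it attends exactly the clusters that meet the bridge.

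Call the other mobile tasks and tracks ordinary. The number of ordinary tasks attending a cluster, and the number of points of ordinary tracks in it, both repeat with period $2QL$. Each cluster has a translate by a multiple of $2QL$ that meets neither the bridge nor $\Lambda_{j+1}$, so the first number is at most the second. Their averages agree by the choice of the number of fillers. Hence they agree in every cluster. The room left for later tasks in a cluster is thus its number of points of $\Lambda_{j+1}$, which proves claim~2.
\end{proof}

\subsection{From a schedule to a transformation}

We view stage $j$ in the $j$th picture. Let $\Delta_j=Q^2u_j/3$ days. Any $2L+2$ consecutive executions of a switch or checker of stage $j$ span less than $\Delta_j/10$. The closed intervals between consecutive points of the bridge are the \emph{epochs} of the stage. Each is longer than $300\Delta_j$. A time is \emph{quiet} if it is at least $\Delta_j$ away from the bridge.

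The empty positions between the ports and the F-side, and those between the T-side and the exit, are barriers for switches. By Lemmas \ref{lem:simple}(1) and~\ref{lem:shape}, a switch is therefore always executed on one of the two sides or on the bridge. We say that it stays there until its next execution. Which side comes earlier in a cluster depends on $\sigma$. In either case, \emph{a switch can pass from the earlier side to the later side only through the bridge}, because the sides are more than $5g$ apart. Similarly, a guard never leaves the side of its own lanes.

Suppose that a switch stays on one side for $L$ consecutive executions. By Lemma~\ref{lem:simple}(2), one of these is in a cluster that meets no lane of that side other than its own. Hence
\begin{equation}\label{eq:own}
 \text{its own lane on that side meets all clusters of the switch.}
\end{equation}

\begin{lemma}\label{lem:guard}
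Each epoch has a truth assignment satisfying the clauses of the stage such that, at all quiet times of the epoch, the true literals have their switches on the T-side and the false ones on the F-side. The assignments of consecutive epochs differ in at most one variable.
\end{lemma}

\begin{proof}
Consider a guard, and suppose that at a quiet time $t$ the switches of all its own lanes are on its side. They are then on this side throughout $[t,t+\Delta_j/2]$ if it is the earlier side, and throughout $[t-\Delta_j/2,t]$ if it is the later side.

Each own lane of the guard meets all of its clusters or none. Let $C$ be the set of switches whose lanes meet them. Number the executions of the guard consecutively. By \eqref{eq:own}, the clusters of a switch in $C$ agree with those of the guard modulo the modulus of their common lane. This modulus is the greatest common divisor of their periods. So the switch attends the guard's $i$th cluster for all $i$ in one class modulo the label of its \emph{other} lane. A lane of this side that is not the guard's own meets the $i$th cluster for $i$ in at most one class modulo its private prime.

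These moduli are pairwise coprime divisors of $L$. So in our interval there is a cluster that is attended by the guard and by all of $C$, and that has only $\lvert C\rvert$ lanes on this side. This is impossible.

The guards on the two sides for $p$ and $\lnot p$ now show that, at a quiet time, exactly one of these two switches is on the T-side. The other guards show that the clauses hold. For a variable to change between two quiet times, one of its switches must pass to the later side. This uses a point of the bridge, and each such point serves only one switch.
\end{proof}

The next lemma is where two time scales interact.

\begin{lemma}\label{lem:link}
Let $j<N$. Let $I$ be an interval of length $\Delta_{j+1}$ of quiet times of stage $j+1$, in an epoch where $x_b$ is true. Then $I$ meets an epoch of stage $j$ where $z_b$ is true.
\end{lemma}

\begin{proof}
Suppose not. Let $y$ be the switch of $\lnot x_b$ in stage $j+1$, and $z$ the switch of $z_b$ in stage $j$. Then $y$ is on its F-side throughout $I$, and $z$ is on its F-side at all times in $I$ that are quiet for stage $j$. So \eqref{eq:own} holds for the F-lanes of both. Number consecutively the executions of the link for $b$ in stage $j+1$, and let $p$ be its period in days.

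We first look at the $(j+1)$st picture. The link has slack $4g$, so it never reaches the exit, and in $I$ it cannot go to the T-side and return. Among any $L$ consecutive executions it uses an own track. So in the middle third of $I$ it uses only the ports and the F-side. Each of its own tracks meets its $i$th cluster for the $i$ of one parity, or never.

Call $i$ \emph{suitable} if
\begin{itemize}
\item executions $i-1$, $i$, $i+1$ are in the middle third of $I$, and their clusters meet no F-lane other than that of $y$; and
\item $y$ attends the $i$th cluster, in case its F-lane meets some cluster of the link; otherwise, $i$ is even.
\end{itemize}
The first condition excludes at most three classes modulo the private prime of each other F-lane. By \eqref{eq:own}, the second prescribes the parity of $i$, and possibly its class modulo the label of the T-lane of $y$.

For suitable $i$, the F-lane of $y$ is absent at executions $i\pm1$, and is absent or taken by $y$ at execution $i$. So the link goes from one port to the other and back. One of these two gaps is $p+4gu_{j+1}$. The ports used, and which gap it is, are the same for all suitable $i$.

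Now look at the $j$th picture, where this gap is at most $p+4gu_{j+1}-10gu_j$. By Lemma~\ref{lem:shape}, each end of the gap lies in the cluster of stage $j$ whose exit is its place in the $(j+1)$st picture. All sites lie on the same side of the exit. So only one of the two ends, the same for all suitable $i$, can shorten the gap. At that end the link must be at least $10g$ positions from the exit, that is, on a port or an F-lane of stage $j$. The cluster in question is $C+ip$ for a fixed cluster $C$ of stage $j$.

We put further conditions on $i$, using Lemma~\ref{lem:simple}(2). By excluding one class modulo each of their private primes, we make $C+ip$ miss the ports and all F-lanes except that of $z$. By excluding one class modulo the private prime of the bridge, we make it quiet. Here we take $M=Q^2u_j$, which divides $p$ and exceeds the length of the $\Delta_j$-neighbourhood of $C$. Finally, the F-lane of $z$ meets all the clusters $C+ip$ or none, since its modulus divides $p$. If it meets them, then by \eqref{eq:own} we can make $z$ attend $C+ip$ by prescribing $i$ modulo the label of the T-lane of $z$.

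Apart from the parity, all these conditions concern distinct prime factors of $L$. So some suitable $i$ satisfies them. For this $i$, the only place for the link is the F-lane of $z$, which is either absent or taken by $z$. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:no}
If some schedule has height at most $1+\varepsilon$, then there is a transformation.
\end{lemma}

\begin{proof}
For an epoch of a stage $j<N$, let $X_j$ be the set of letters $a$ with $x_a$ true. It is nonempty by \eqref{eq:clauses}. We claim that $X_j\times X_{j+1}\subseteq E_j$ whenever $j<N-1$ and the two epochs share a time $t$.

Let $a\in X_j$ and $b\in X_{j+1}$. The epoch of stage $j+1$ has a quiet interval of length $\Delta_{j+1}$ within distance $2\Delta_{j+1}$ of $t$. By Lemma~\ref{lem:link}, $z_b$ is true in an epoch of stage $j$ that meets this interval. Since $w=Q^5$ in stage $j$, its epochs are longer than $300\Delta_{j+1}$. So the epoch found is the given one or a neighbour of it. Their assignments differ in at most one variable, and hence $x_a$ and $z_b$ are both true in one of them. By \eqref{eq:clauses}, $(a,b)\in E_j$, as claimed.

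Thus, at every time, all words in $X_0\times\dots\times X_{N-1}$ are valid, and they are connected to each other by changes of single letters. When one stage enters its next epoch, its set gains or loses at most one letter, so the old and new products share a word. Therefore all words that ever occur are connected through valid words.

In stage $N$, both $x_\ls$ and $x_\lt$ are true in every epoch. By Lemma~\ref{lem:link}, stage $N-1$ has an epoch where $z_\ls$ is true and one where $z_\lt$ is true. By \eqref{eq:clauses}, $X_{N-1}$ is $\{\ls\}$ in the first and $\{\lt\}$ in the second. So both $\ls^N$ and $\lt^N$ occur.
\end{proof}

Lemmas \ref{lem:yes} and~\ref{lem:no} prove Theorem~\ref{thm:main}.

Our proof treats upper bounds on gaps. In the point patrolling problem~\cite{ks} the gaps are bounded from below instead. We have not carried out the argument in that setting, but we expect the same outcome.

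\begin{conjecture}
For some $\varepsilon>0$, it is $\PSPACE$-hard to approximate the optimal idle time in point patrolling within the factor $1+\varepsilon$.
\end{conjecture}

\end{document}
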